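# A short proof that residue counts of Gaussian polynomials are quasipolynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Settling a conjecture of Stanley, Pentland proved that the number of coefficients of $\binom nk_q$ in a given residue class modulo $N$ is a linear quasipolynomial in $n$. We give a self-contained one-page proof. It also lowers Pentland's quasiperiod to the period modulo $N$ of the number of partitions into at most $k$ parts.

## 1. The theorem and previous work

Fix integers $k\ge1$ and $N\ge2$; the case $N=1$ is trivial. Put

$$D_k=\prod_{i=1}^k(1-q^i),\qquad G_n=\binom nk_q=\frac1{D_k}\prod_{i=0}^{k-1}(1-q^{n-i}).$$

For $n\ge k$, $G_n$ is an integer polynomial of degree $k(n-k)$. For $0\le n<k$ it is zero. For $R\in\mathbb Z/N\mathbb Z$, let

$$f_R(n)=\#\{\,0\le\alpha\le k(n-k):\ [q^\alpha]G_n\equiv R\pmod N\,\}.$$

A function is a *quasipolynomial with quasiperiod $T$* if it is a polynomial in $n$ whose coefficients are $T$-periodic functions of $n$. Throughout, "periodic" means periodic from the first term.

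The coefficients of $1/D_k$ count partitions into at most $k$ parts. Let $\pi_N(k)$ be their least period modulo $N$, whose existence is reproved below. Define

$$\pi'_N(1)=1,\qquad \pi'_N(k)=\pi'_N(k-1)\,\operatorname{lcm}\!\left(N,\frac{\pi_N(k)}{\pi_N(k-1)}\right).$$

**The known result.** Stanley conjectured that $f_R$ is a quasipolynomial when $N$ is prime. Pentland [6] proved, for every $N$, that it is a quasipolynomial with quasiperiod $\pi'_N(k)$ and linear constituents.

His proof, the only earlier one I know, cuts the coefficient sequence into $k$ sections. It then decomposes bijectively the partitions that overflow a rectangle, and controls the resulting convolutions by a double induction. The cancellation in those convolutions costs a factor $N$ in the period at each step in $k$.

We prove the following stronger statement.

**Theorem 1.** *Let $P=\pi_N(k)$. There is a $P$-periodic function $s_R:\mathbb Z\to\mathbb Z_{\ge0}$ such that*

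$$f_R(n+P)=f_R(n)+s_R(n)$$

*for all $n\ge k$, and for all $n\ge0$ if $R\ne0$. On this range $f_R$ is a quasipolynomial with quasiperiod $P$. Its degree is exactly one unless it is identically zero. Moreover $P$ divides $\pi'_N(k)$, so $\pi'_N(k)$ is also a quasiperiod.*

The introduction of [6] says "degree one", and the restatement proved in §4 of that paper says that the constituents are linear. The zero function has to be allowed, even when $k>1$: see Proposition 2.

**What is new.** The proof uses no bijection, no induction on Gaussian polynomials, no formula for $\pi_N(k)$ and no reduction to prime powers. We keep the single denominator $D_k$ and observe that every numerator that occurs has smaller degree. All the resulting series then have the same period $P$. Multiplying $G_n$ by $q^{\binom k2}$ removes all boundary cases.

The smaller quasiperiod is also new, to my knowledge. Pentland [6, §7] expected the least quasiperiod to lie between $\pi_N(k)$ and $\pi'_N(k)$. Theorem 1 shows that it always divides $\pi_N(k)$. For a prime $p>k\ge2$, the formula of Nijenhuis and Wilf [5] gives

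$$\pi_p(k)=p\operatorname{lcm}(1,\dots,k),\qquad \pi'_p(k)=p^{k-1}\operatorname{lcm}(1,\dots,k).$$

For $k=4$ and $N=5$, for instance, the proved quasiperiod drops from $1500$ to $60$.

**Credit for the ingredients.** Cutting the sequence into $k$ periodic sections is Pentland's idea, though our cut points differ slightly. Expanding the numerator in powers of $q^n$ is classical. Stanley and Zanello [7] and Harman [2] use it to obtain quasipolynomial formulas for the coefficients themselves. Reading periods from polynomial divisibility is standard (see Kwong [3]), and the values of $\pi_N(k)$ were determined in [4, 5]. The proof below assumes no result from these papers.

## 2. Proof of Theorem 1

All polynomials and power series in this section have coefficients in $\mathbb Z/N\mathbb Z$. Write $D=D_k$. It has constant term $1$, leading coefficient $\pm1$ and degree $d=\binom{k+1}2$.

**Step 1: one period serves all proper fractions with denominator $D$.** A power series $A$ has $T$-periodic coefficients if and only if $(1-q^T)A$ is a polynomial of degree less than $T$.

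The element $q$ is a unit of the finite ring $(\mathbb Z/N\mathbb Z)[q]/(D)$. So $D$ divides $1-q^T$ for some $T\ge1$, with quotient of degree $T-d$. Hence $1/D$ has periodic coefficients, and $P$ exists.

By the same criterion, $(1-q^P)/D$ is a polynomial, necessarily of degree $P-d$. Multiplying it by a polynomial $c$ shows that

$$c/D\ \text{ has $P$-periodic coefficients whenever }\deg c<d.\tag{1}$$

**Step 2: expand the numerator.** Write

$$\prod_{i=0}^{k-1}(q^i-z)=\sum_{j=0}^k c_j(q)z^j,\qquad \frac{c_j}{D}=\sum_{u\ge0}a_j(u)q^u.\tag{2}$$

Since $\deg c_j\le\binom k2<d$, each $a_j$ is $P$-periodic by (1). Extend it periodically to $\mathbb Z$. For $n\ge0$, setting $z=q^n$ gives

$$H_n:=q^{\binom k2}G_n=\sum_{j=0}^k q^{jn}\,\frac{c_j}{D}.$$

Let $0\le m<k$ and $0\le t<n$. Then $jn\le mn+t$ exactly when $j\le m$. So the coefficient of $q^{mn+t}$ in $H_n$ is

$$b_m(n,t):=\sum_{j=0}^m a_j\big((m-j)n+t\big).\tag{3}$$

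The right side is defined for all integers $n,t$ and is $P$-periodic in each of them. The same is therefore true of

$$w_R(n,t):=\#\{\,0\le m<k:\ b_m(n,t)=R\,\}.$$

**Step 3: count.** Let $h_R(n)$ be the number of occurrences of $R$ among the coefficients of $q^0,\dots,q^{kn-1}$ in $H_n$. By (3),

$$h_R(n)=\sum_{t=0}^{n-1}w_R(n,t).$$

Replacing $n$ by $n+P$ leaves these summands unchanged and appends one full period in $t$. Thus

$$h_R(n+P)=h_R(n)+s_R(n),\qquad\text{where } s_R(n):=\sum_{t=0}^{P-1}w_R(n,t).\tag{4}$$

The function $s_R$ is $P$-periodic.

For $n\ge k$ we have $\deg H_n=kn-d<kn$. So the $kn$ coefficients just counted are the $k(n-k)+1$ coefficients of $G_n$ together with $k^2-1$ extra zeros. For $n<k$ they are all zero. Hence

$$f_R(n)=h_R(n)\quad(R\ne0,\ n\ge0),\qquad f_0(n)=h_0(n)-(k^2-1)\quad(n\ge k).\tag{5}$$

Equations (4) and (5) give the stated recurrence. It says that $f_R(n)-n\,s_R(n)/P$ is $P$-periodic, so $f_R$ is a quasipolynomial with quasiperiod $P$. Its degree is one unless $s_R$ vanishes identically. In that case $w_R$ vanishes identically, and $0\le f_R\le h_R=0$.

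Finally we compare the two periods. For $k\ge2$, taking $c=1-q^k$ in (1) shows that $\pi_N(k-1)$ divides $\pi_N(k)$. So each ratio $\pi_N(i)/\pi_N(i-1)$ is an integer, and by definition it divides $\pi'_N(i)/\pi'_N(i-1)$. Multiplying over $2\le i\le k$ and using $\pi_N(1)=1$ gives $P\mid\pi'_N(k)$. ∎

## 3. Complements

Nothing in this section is needed for Theorem 1.

### The generating function

Summing the recurrence over each residue class gives the formula of [6, §5] with $P$ in place of $\pi'_N(k)$:

$$\sum_{n\ge k}f_R(n)x^n=\sum_{r=k}^{k+P-1}x^r\left(\frac{f_R(r)}{1-x^P}+\frac{s_R(r)\,x^P}{(1-x^P)^2}\right).$$

### The zero function does occur

For $k=1$ every coefficient is $1$, so $f_R=0$ when $R\ne1$. The exception is not confined to this trivial case.

**Proposition 2.** *For $k=3$ there are $N$ and $R$ for which $f_R$ is identically zero.*

*Proof.* Work over $\mathbb Z$, with $n\ge3$. Expanding the numerator gives

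$$G_n\equiv\frac1{D_3}-\frac{q^{n-2}}{(1-q)^2(1-q^2)}\pmod{q^{2n-3}}.$$

Since $G_n$ is palindromic of degree $3n-9$, each of its coefficients occurs at an exponent below $2n-3$.

It is classical that $[q^u]\,1/D_3$ is the integer nearest to $(u+3)^2/12$; see [1, Chapter 6]. Also

$$[q^u]\frac1{(1-q)^2(1-q^2)}=\sum_{v=0}^u\big(\lfloor v/2\rfloor+1\big)=\big\lfloor (u+2)^2/4\big\rfloor.$$

So each coefficient $c$ of $G_n$ has the form

$$c=\frac{x^2-\varepsilon}{12}-\frac{y^2-\delta}{4},\qquad x,y\in\mathbb Z,\quad \varepsilon\in\{-3,0,1,4\},\quad\delta\in\{0,1\}.$$

Here $y=\delta=0$ if the second series does not contribute. Therefore $12c+e=x^2-3y^2$, where $e=\varepsilon-3\delta$ lies in $\{-6,-3,-2,0,1,4\}$.

Assign to these six values of $e$ the primes $p_e=5,7,17,19,29,31$. Modulo each of them, $3$ is a quadratic nonresidue. Put $N=\prod_e p_e^2$. By the Chinese remainder theorem, choose $R$ with $12R+e\equiv p_e\pmod{p_e^2}$ for all six $e$.

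If $c\equiv R\pmod N$, then $x^2-3y^2\equiv p_e\pmod{p_e^2}$ for some $e$. But $p_e\mid x^2-3y^2$ forces $p_e$ to divide both $x$ and $y$. Then $p_e^2\mid x^2-3y^2$, a contradiction. ∎

### A reciprocity law

Pentland [6, §7] observed that the slopes often, but not always, have a reflection symmetry. Formula (3) yields a reflection law that always holds.

**Proposition 3.** *Let $\tilde f_R$ be the quasipolynomial on $\mathbb Z$ that agrees with $f_R$ for $n\ge k$. Put $R^*=(-1)^{k-1}R$. For all $n\in\mathbb Z$,*

$$\tilde f_R(-n)+\tilde f_{R^*}(n+k-1)=\begin{cases}0,&R\ne0,\\-(k-1)(k+2),&R=0.\end{cases}$$

*In particular $s_R(n)=s_{R^*}(k-1-n)$.*

*Proof.* Both sides are quasipolynomials, so we may assume $n\ge1$. Define

$$h_R(-n)=-\sum_{t=-n}^{-1}w_R(-n,t).$$

With this definition (4) holds on all of $\mathbb Z$, so this is the quasipolynomial extension of $h_R$.

Setting $z=q^{-n}$ in (2) gives, modulo $N$,

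$$\sum_{j=0}^k q^{-jn}\,\frac{c_j}{D}=(-1)^kq^{-kn}G_{n+k-1}.\tag{6}$$

The right side has finitely many terms. Hence $\sum_{j=0}^k a_j(\alpha+jn)=0$ for all large $\alpha$, and by periodicity for every integer $\alpha$.

Now take $\alpha=-mn+t$ with $0\le m<k$ and $-n\le t<0$. The coefficient of $q^\alpha$ on the left of (6) is

$$\sum_{j>m}a_j(\alpha+jn)=-\sum_{j\le m}a_j(\alpha+jn)=-b_m(-n,t).$$

These $\alpha$ run once through $-kn,\dots,-1$. So the values $b_m(-n,t)$ are the $k(n-1)+1$ coefficients of $(-1)^{k-1}G_{n+k-1}$ together with $k-1$ extra zeros. Thus $-h_R(-n)$ equals $f_{R^*}(n+k-1)$ if $R\ne0$, and $f_0(n+k-1)+k-1$ if $R=0$.

Applying (5) proves the identity. Comparing the coefficients of $n$ gives the statement about $s_R$. ∎
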